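\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmintroduction}{Theorem}
\renewcommand{\thethmintroduction}{\Alph{thmintroduction}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{pdim}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[QF-1 higher Auslander algebras]{A test for QF-1 algebras and the classification problem for QF-1 higher Auslander algebras}
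\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Thrall's problem of characterising QF-1 algebras for two classes of algebras of positive dominant dimension: special multiserial algebras in characteristic different from two, and algebras with radical cube zero. We then classify the higher Auslander algebras with radical cube zero, and the QF-1 algebras among them, by translation quivers. As an application we show that the classification of QF-1 higher Auslander algebras, asked for by Cruz and Marczinzik, contains that of all finite connected graphs in every global dimension $g\geq4$, and that wild algebras occur for every $g\geq14$.
\end{abstract}

\maketitle

\section{Introduction}

Every faithful module over a quasi-Frobenius algebra has the double centraliser property. Thrall \cite{T} called the finite-dimensional algebras with this property \emph{QF-1} and asked for an internal characterisation. Answers are known for Nakayama algebras \cite{F} and for algebras with radical square zero \cite{R1}, among others. For algebras of positive dominant dimension, Morita \cite{M} reduced the question to one about tops and socles. His criterion involves all indecomposable modules, so in general it is not a finite test.

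Cruz and Marczinzik \cite{CM} studied QF-1 algebras among Iyama's \emph{higher Auslander algebras} \cite{I}, the algebras with $\gldim A=\domdim A\geq2$ finite. Using an Auslander--Buchsbaum formula and work of Ringel \cite{R2}, they found that in global dimension two only the Auslander algebras of $A_2$ and of the non-linear orientations of $A_3$ occur. They posed the following problem.

\begin{problem}[\cite{CM}]\label{problem}
Determine all QF-1 higher Auslander algebras.
\end{problem}

We work over an algebraically closed field $K$. Let $\fa$ be the set of vertices $a$ such that the injective module $I(a)$ is not projective, and let $\fb$ be the set of vertices $b$ such that $P(b)$ is not injective. In Section \ref{sec:test} we define \emph{admissible walks} in a graph with two vertices $v^+,v^-$ for each vertex $v$ of the quiver and with at most $\dim A$ edges. Our first result is a finite test for a class that contains wild algebras and algebras of arbitrary Loewy length.

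\begin{thmintroduction}[see Theorem \ref{thm:test}]\label{A}
Let $A$ have positive dominant dimension. Suppose that $A$ is special biserial, or that $\rad^3A=0$, or that $A$ is special multiserial and $\operatorname{char}K\neq2$. Then $A$ is QF-1 if and only if
\begin{enumerate}
\item $\domdim A\geq2$ and $\fa\cap\fb=\emptyset$, and
\item there is no admissible walk from $a^-$ to $b^+$ with $a\in\fa$ and $b\in\fb$.
\end{enumerate}
\end{thmintroduction}

The proof needs no classification of modules. We lift an indecomposable module to the double quiver, as in Crawley-Boevey's work on the moment map \cite{CB}, and read off a walk from the eigenvalues of the lift.

Our second result solves Problem \ref{problem} in Loewy length at most three. This range contains all of the algebras of global dimension two above. The conditions (T1)--(T3), stated in Section \ref{sec:cube}, are combinatorial and independent of $K$.

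\begin{thmintroduction}[see Theorem \ref{thm:class}]\label{B}
Let $g\geq2$. Up to isomorphism, the basic connected higher Auslander algebras of global dimension $g$ with radical cube zero correspond bijectively to the finite connected translation quivers satisfying {\rm(T1)} and {\rm(T2)}. The QF-1 algebras among them correspond to the translation quivers that also satisfy {\rm(T3)}.
\end{thmintroduction}

Our third result shows that for $g\geq4$ the problem has no answer resembling the list for $g=2$.

\begin{thmintroduction}[see Theorems \ref{thm:graphs} and \ref{thm:wild}]\label{C}\leavevmode
\begin{enumerate}
\item Let $g\geq4$. Every finite connected simple graph with at least one edge can be reconstructed from some QF-1 higher Auslander algebra of global dimension $g$. There is a constant $c=c(g)>0$ such that, for large $n$, there are at least $n^{cn}$ such algebras with at most $n$ simple modules.
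\item For every $g\geq14$ there is a QF-1 higher Auslander algebra of global dimension $g$ and of wild representation type.
\end{enumerate}
All these algebras can be chosen with radical cube zero and an acyclic quiver.
\end{thmintroduction}

Several ingredients have predecessors. Syzygies over self-injective algebras with radical cube zero are well known to be given by reflections; compare \cite{BBK}. Theorem \ref{B} is in the spirit of Brenner's description of finite Auslander--Reiten quivers \cite{B}, and Proposition \ref{prop:standard} is analogous to the normalisation of mesh relations in \cite{BG}. Proposition \ref{prop:hammock} is a combinatorial counterpart of the link between Koszul duals of Auslander algebras and dominant Auslander regular algebras announced in \cite{CIM}. The gluings in Section \ref{sec:constr} are related to those of Vaso \cite{V1,V2}. We do not use the criterion \cite[Theorem C]{CM}.

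We do not solve Thrall's problem for arbitrary algebras. We also leave open whether Problem \ref{problem} has an explicit answer for $g=3$ in arbitrary Loewy length.

\section{Preliminaries}

Algebras are finite-dimensional, basic, connected and not semisimple. Modules are finite-dimensional right modules, viewed as representations. Paths are composed from left to right, and linear maps from right to left. We write $S_v$, $P(v)$ and $I(v)$ for the simple, projective and injective modules at $v$. For background see \cite{ASS}.

\subsection{QF-1 algebras}
A module has dominant dimension zero exactly when its socle contains some $S_a$ with $a\in\fa$, and dually. Morita's criterion therefore reads as follows.

\begin{theorem}[\cite{M}]\label{thm:morita}
An algebra $A$ with $\domdim A\geq1$ is QF-1 if and only if $\domdim A\geq2$ and no indecomposable module has $S_a$ in its socle and $S_b$ in its top with $a\in\fa$, $b\in\fb$.
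\end{theorem}

\subsection{Special multiserial algebras}
A bound quiver algebra is \emph{special multiserial} \cite{GS} if for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\neq0$ and at most one arrow $\gamma$ with $\gamma\alpha\neq0$. It is \emph{special biserial} if, in addition, at most two arrows start and at most two arrows end at each vertex. Let $J$ be the ideal of elements of $A$ killed by $\rad A$ on both sides.

\begin{lemma}\label{lem:J}\leavevmode
\begin{enumerate}
\item If $\domdim A\geq1$, then $J=\bigoplus_{v\notin\fb}\soc P(v)$, and $J$ annihilates every indecomposable module that is not projective-injective.
\item If $A$ is special multiserial, then $A/J$ is monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-zero $s\in e_vJe_w$ acts non-trivially on some projective-injective $P(u)$. Since $(\rad A)s=0$, we get $u=v$ and $s\in\soc P(v)$. Conversely, let $v\notin\fb$. A map out of $P(v)$ that is non-zero on the socle is a split monomorphism. So $\soc P(v)$ is killed by $\rad A$ on the left, and it annihilates every indecomposable module other than $P(v)$.

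(2) Suppose that $\sum\lambda_ip_i\in J$, where $\lambda_i\ne0$ and the $p_i\notin J$ are distinct parallel paths with $p_1$ shortest. By symmetry we may assume that $p_1\gamma\neq0$ for an arrow $\gamma$. A non-zero path ending in $\gamma$ is determined by its length. So if $i>1$ and $p_i\gamma\neq0$, then $p_i=c_ip_1$ for a cycle $c_i$ of positive length. Thus $\sum\lambda_ip_i\gamma=0$ says that a unit annihilates $p_1\gamma$, which is absurd.
\end{proof}

\subsection{Translation quivers}
A \emph{translation quiver} is a finite quiver $Q$ with subsets $\fa,\fb\subseteq Q_0$ and a bijection $\nu\colon Q_0\setminus\fb\to Q_0\setminus\fa$ such that, for $v\notin\fb$ and all $w$, there are as many arrows $v\to w$ as arrows $w\to\nu v$. We fix a bijection $\alpha\mapsto\sigma\alpha$ between these sets of arrows. Loops, multiple arrows and empty meshes are allowed, and connectedness refers to the arrows together with $\nu$. An Auslander--Reiten quiver of a representation-finite algebra is an example, with $\fa$ the projective modules, $\fb$ the injective modules and $\nu=\tau^{-1}$.

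The \emph{separated quiver} $Q^s$ has vertices $v^+,v^-$ for $v\in Q_0$ and an arrow $v^+\to w^-$ for each arrow $v\to w$.

\section{A finite test for the QF-1 property}\label{sec:test}

Let $C$ be a monomial special multiserial algebra, not necessarily connected. Define a bipartite graph with vertices $v^+,v^-$ and with one edge between $v^+$ and $w^-$ for each non-zero path of positive length from $v$ to $w$. Divide the edges at $v^+$ into \emph{groups} according to their first arrow, and the edges at $w^-$ according to their last arrow.

A walk has a \emph{reversal} where it enters and leaves a vertex through the same group. It is \emph{admissible} if reversals occur only at vertices with at least three groups.

For a representation $X$ and linear maps $Y_\alpha\colon X_w\to X_v$, one for each arrow $\alpha\colon v\to w$, put
\[
\mu(X,Y)=\sum_\alpha(X_\alpha Y_\alpha-Y_\alpha X_\alpha)\in\bigoplus_v\End_K(X_v).
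\]
Under the trace pairing, $Y\mapsto\mu(X,Y)$ is the transpose of $\varphi\mapsto(\varphi X_\alpha-X_\alpha\varphi)_\alpha$. Its image is therefore the orthogonal complement of $\End_C(X)$.

\begin{proposition}\label{prop:walk}
If a non-simple indecomposable $C$-module $X$ has $S_a$ in its socle and $S_b$ in its top, then there is an admissible walk from $a^-$ to $b^+$.
\end{proposition}

\begin{proof}
\textbf{Step 1: lifting.} Choose $0\neq x\in(\soc X)_a$ and a functional $h\neq0$ on $X_b$ that vanishes on $\rad X$, both killed by $\rad\End_C(X)$. Choose a functional $y$ on $X_a$ and a vector $x'\in X_b$ with $y(x)=h(x')=1$. Put $\pi=y(-)x$ and $\pi'=h(-)x'$. Since $\End_C(X)$ is local with residue field $K$, we have $\tr(\varphi\pi)=\tr(\varphi\pi')$ for all endomorphisms $\varphi$. Hence there is $Y$ with
\begin{equation}\label{eq:moment}
\mu(X,Y)+\pi-\pi'=0.
\end{equation}
Note that $\soc X\subseteq\rad X$, because $X$ is indecomposable and not simple.

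\textbf{Step 2: weights on the edges.} Put $U_\alpha=\im X_\alpha$, and let $Z_\alpha$ be the restriction of $X_\alpha Y_\alpha$ to $U_\alpha$. If $\alpha\beta\ne0$, then $X_\beta$ maps $U_\alpha$ to $U_\beta$. These maps form a nilpotent representation $U$ of a disjoint union of linearly and cyclically oriented quivers, whose vertices are the arrows of $C$. The indecomposable summands of $U$ are uniserial, and each corresponds to a non-zero path of $C$, that is, to an edge.

Let $\alpha\beta\neq0$. Evaluate \eqref{eq:moment} at $u\in U_\alpha$ and apply $X_\beta$. The terms with $\pi$ and $\pi'$ vanish, and the special multiserial condition leaves $X_\beta Z_\alpha u=Z_\beta X_\beta u$. So $Z$ is an endomorphism of $U$. Let $m_\lambda(p)$ be the multiplicity of the edge $p$ in the generalised $\lambda$-eigenspace of $Z$, and put
\[
n(p)=\sum_{\lambda\neq0}m_\lambda(p)\in\mathbb N,\qquad \theta(p)=\sum_\lambda\lambda\, m_\lambda(p)\in K.
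\]

On $(\soc X)_v$, equation \eqref{eq:moment} reads $\sum X_\alpha Y_\alpha+\pi=0$, with $\alpha$ running through the arrows into $v$. Applying the maps $X_\beta$ shows that each $X_\alpha Y_\alpha$ maps $(\soc X)_v$ into $U_\alpha\cap\soc X=(\soc U)_\alpha$. Thus a number $\lambda\neq0$ occurs as an eigenvalue of $X_\alpha Y_\alpha$ on $(\soc X)_v$ with multiplicity $\sum m_\lambda(p)$, summed over the edges $p$ with last arrow $\alpha$.

Dually, evaluating \eqref{eq:moment} on the spaces $U_\alpha$ shows that each $Y_\beta X_\beta$ preserves $\rad X$. On $(\tp X)_v$ we get $\sum Y_\beta X_\beta+\pi'=0$. Here $Y_\beta X_\beta$ factors through $(\tp U)_\beta$, and the composite in the other order is induced by $Z_\beta$. So its non-zero eigenvalues are counted by the edges with first arrow $\beta$.

We conclude that at every vertex other than $a^-$ and $b^+$:
\begin{enumerate}
\item[(i)] the sum of $\theta$ over the incident edges is $0$;
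\item[(ii)] if there is only one group, then $n$ vanishes on it;
\item[(iii)] if there are exactly two groups, then $n$ has the same sum on both.
\end{enumerate}
At $a^-$ the sum in (i) is $-1$.

\textbf{Step 3: finding the walk.} Call an edge $p$ \emph{active} if $n(p)>0$. Call a vertex \emph{free} if it is $a^-$ or has at least three groups. Let $R$ be the set of directed edges that occur in admissible walks starting at $a^-$ and using only active edges. Suppose that no edge of $R$ enters $b^+$.

Let $R_1$ consist of the edges of $R$ whose reverse is not in $R$, and let $W_1$ be the set of their heads. A vertex $c\in W_1$ is not free, so it has two groups by (ii). If an edge of $R_1$ enters through the first group, then no edge of $R$ enters through the second. Hence all active edges of the second group, directed away from $c$, lie in $R_1$. Writing $n$ also for sums of values of $n$, we obtain from (iii)
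\[
n(R_1\text{ entering }c)\leq n(\text{first group})=n(\text{second group})\leq n(R_1\text{ leaving }c).
\]
Summed over $W_1$, the left side is $n(R_1)$ and the right side is at most $n(R_1)$. So equality holds throughout. It follows that every edge of $R_1$ has both ends in $W_1$, and that every active edge at a vertex of $W_1$ belongs, in one direction, to $R_1$.

Let $W$ consist of $a^-$ and those heads of edges of $R$ that are not in $W_1$. We claim that every active edge leaving a vertex $c\in W$ is in $R$. This is clear if $c$ is free. Otherwise some edge of $R$ enters $c$, and its reverse is also in $R$. That reverse is preceded by an edge of $R$ entering $c$ through the other group. So $c$ is entered through both groups, which proves the claim.

Thus $W$ is a union of components of the graph of active edges. It contains $a^-$ but not $b^+$. Add the sums in (i) over the vertices $v^-\in W$ and subtract those over the vertices $v^+\in W$. Every edge cancels, and we obtain $0=-1$.
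\end{proof}

\begin{proposition}\label{prop:module}
Suppose there is an admissible walk from $a^-$ to $b^+$, and that either it has no reversal or $\operatorname{char}K\neq2$. Then some indecomposable $C$-module has $S_a$ in its socle and $S_b$ in its top.
\end{proposition}

\begin{proof}
Let the edges be $p_1,\dots,p_k$; the number $k$ is odd. For each $p_i$ take the uniserial module with its standard basis along $p_i$. Let $Y$ send each basis vector back along its arrow, multiplied by $(-1)^i$. At each inner vertex of the walk without a reversal, identify the two adjacent top vectors or socle vectors, as for a string module. The contributions to $\mu$ cancel at these vectors and at the inner vectors of each $p_i$.

At a reversal between $p_i$ and $p_{i+1}$ at a vertex $v^-$, keep the two socle vectors $u_1,u_2$ separate. Choose two further arrows $\alpha,\alpha'$ ending at $v$, and add basis vectors $z,z'$ with
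\[
X_\alpha z=u_1+u_2,\qquad X_{\alpha'}z'=u_1-u_2.
\]
Put $Y_\alpha(u_1+u_2)=Y_{\alpha'}(u_1-u_2)=0$ and
\[
Y_\alpha(u_1-u_2)=-(-1)^iz,\qquad Y_{\alpha'}(u_1+u_2)=-(-1)^iz'.
\]
Then $\mu$ vanishes on $u_1,u_2,z,z'$. At a reversal at $v^+$ use the transposed construction.

Only non-zero paths of $C$ act non-trivially on the resulting representation $X$, so $X$ is a $C$-module. Equation \eqref{eq:moment} holds, where $\pi$ and $\pi'$ are the coordinate projections onto the first socle vector and the last top vector of the walk. Hence $\tr(\varphi\pi)=\tr(\varphi\pi')$ for all $\varphi\in\End_C(X)$.

If no indecomposable summand were as required, then $X=X_1\oplus X_2$ with $S_b$ not in $\tp X_1$ and $S_a$ not in $\soc X_2$. The projection $\varphi$ onto $X_1$ would have $\tr(\varphi\pi)=1$ and $\tr(\varphi\pi')=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:test}
Theorem \ref{A} holds, with walks taken in the graph of $C=A/J$.
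\end{theorem}

\begin{proof}
If $\rad^3A=0$, then $\rad^2A\subseteq J$. Together with Lemma \ref{lem:J}(2), this shows that $C$ is monomial and special multiserial in all three cases. If $A$ is special biserial, admissible walks have no reversal. If $\rad^3A=0$, each group is a single edge, so a shortest walk between two vertices has no reversal.

A module violating the condition in Theorem \ref{thm:morita} is not projective-injective, so it is a $C$-module by Lemma \ref{lem:J}(1). A simple one exists exactly when $\fa\cap\fb\neq\emptyset$. Now apply Propositions \ref{prop:walk} and \ref{prop:module}.
\end{proof}

\section{Higher Auslander algebras with radical cube zero}\label{sec:cube}

Let $Q$ be a translation quiver. For each $v\notin\fb$ at which no arrow starts, add an \emph{idle} arrow $\omega_v\colon v\to\nu v$. An \emph{algebra of type $Q$} is a bound quiver algebra on the enlarged quiver, with radical cube zero, such that:
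\begin{itemize}
\item every non-zero path of length two has the form $v\to w\to\nu v$ with both arrows in $Q$;
\item if $v\notin\fb$ is the source of an arrow of $Q$, then these paths span a line $K\omega_v$, and for each $w$ multiplication is a perfect pairing between the spans of the arrows $v\to w$ and $w\to\nu v$.
\end{itemize}
For $v\notin\fb$ the module $P(v)$ has socle $K\omega_v$ and the same dimension as $I(\nu v)$, so $P(v)\cong I(\nu v)$.

Let $A(Q)$ be the algebra of type $Q$ in which $\alpha\cdot\sigma\alpha=\omega_v$ for all arrows $\alpha$ of $Q$ starting at $v\notin\fb$, and in which all other paths of length two vanish.

\begin{lemma}\label{lem:type}
If $\rad^3A=0$ and $\domdim A\geq1$, then $A$ is of type $Q$ for a translation quiver $Q$ with the same sets $\fa$ and $\fb$ as $A$. This $Q$ is determined by $A$.
\end{lemma}

\begin{proof}
Define $\nu$ by $P(v)\cong I(\nu v)$ for $v\notin\fb$. If this module has Loewy length two, then it has length two. Its arrow $v\to\nu v$ is the only arrow leaving $v$ and the only arrow entering $\nu v$, and it lies on no non-zero path of length two. Declare these arrows idle and let $Q$ consist of the others.

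If the Loewy length is three, then $\rad^2P(v)=\soc P(v)$ and $\rad P(v)=\soc^2P(v)$. The middle layer therefore counts both the arrows leaving $v$ and the arrows entering $\nu v$. The pairings are perfect because no non-zero combination of arrows lies in $\soc P(v)$.

Finally, for $b\in\fb$ the module $P(b)$ embeds in the radical of a projective module, so $\rad^2P(b)=0$.
\end{proof}

Let $(e_v)$ be the standard basis of $\mathbb Z^{Q_0}$. Define linear maps by $Ee_v=\sum_{v\to w}e_w$, summing over the arrows of $Q$, and $\nu e_v=e_{\nu v}$, where $\nu e_b=0$ for $b\in\fb$. Consider the free commutative monoid on the symbols $[t,s]$ with $t,s\in\mathbb N^{Q_0}$, $t\neq0$ and $s\leq Et$. Put $[0,0]=0$. For arbitrary $t,s\in\mathbb N^{Q_0}$ put
\[
\langle t,s\rangle=[t,\min(s,Et)]+\sum_w\max(s-Et,0)_w\,[e_w,0].
\]
Define additive maps by
\[
\Omega[t,s]=\langle Et-s,\nu t\rangle,\qquad \tp[t,s]=t.
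\]
The conditions in Theorem \ref{B} are the following.
\begin{enumerate}
\item[(T1)] $\Omega^{g+1}[e_v,0]=0$ for all vertices $v$.
\item[(T2)] $\tp\Omega^i\langle E^{\mathsf T}e_a,e_a\rangle$ vanishes on $\fb$ for all $a\in\fa$ and $0\leq i<g$.
\item[(T3)] $\fa\cap\fb=\emptyset$, and no component of $Q^s$ contains both some $a^-$ with $a\in\fa$ and some $b^+$ with $b\in\fb$.
\end{enumerate}

\begin{lemma}\label{lem:syz}
Let $A$ be of type $Q$, let $v$ be a vertex and let $a\in\fa$. The tops of $\Omega^iS_v$ and $\Omega^iI(a)$ have dimension vectors $\tp\Omega^i[e_v,0]$ and $\tp\Omega^i\langle E^{\mathsf T}e_a,e_a\rangle$, respectively.
\end{lemma}

\begin{proof}
A representation $X$ of $Q^s$ gives an $A$-module $M(X)$ with $M(X)_v=X_{v^+}\oplus X_{v^-}$, on which the idle arrows act by zero. Let $(t,s)$ be the dimensions of $X$ at the vertices $v^+$ and $v^-$. Both $S_v$ and $I(a)$ come from rigid representations, of dimensions $(e_v,0)$ and $(E^{\mathsf T}e_a,e_a)$.

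Let $X$ be rigid. Its orbit is dense, so each map $\bigoplus_{v\to w}X_{v^+}\to X_{w^-}$ has maximal rank. Splitting off the cokernels decomposes $M(X)$ exactly as in the definition of $\langle t,s\rangle$, and each summand again comes from a rigid representation. So we may assume that all these maps are surjective. Then $\tp M(X)$ has dimension vector $t$.

Computing the projective cover layer by layer gives $\Omega M(X)=M(X')$, where
\[
X'_{w^+}=\ker\Big(\bigoplus_{v\to w}X_{v^+}\to X_{w^-}\Big),\qquad X'_{(\nu v)^-}=X_{v^+}\quad(v\notin\fb),
\]
and $X'_{a^-}=0$ for $a\in\fa$. The arrows $w\to\nu v$ act by the projections to $X_{v^+}$, once the pairings are used to identify their span with the dual of the span of the arrows $v\to w$.

So $X'$ arises from $X$ by applying the reflection functors at all vertices $w^-$, deleting the vertices $b^+$ for $b\in\fb$, relabelling, and extending by zero. Reflections preserve rigidity, and restriction to a subquiver preserves density of the orbit. Hence $X'$ is rigid of dimension $(Et-s,\nu t)$, and the lemma follows by induction.
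\end{proof}

The next result shows that the pairings contribute no moduli.

\begin{proposition}\label{prop:standard}
An algebra $A$ of type $Q$ with finite global dimension is isomorphic to $A(Q)$.
\end{proposition}

\begin{proof}
Let $Q'$ be the full subquiver on the $\nu$-periodic vertices, with adjacency operator $E'$. On $Q'$ the permutation $\nu$ commutes with $E'$, and $E'=E'^{\mathsf T}\nu$. So $E'$ is normal, and its spectral radius $\rho$ equals its norm.

Suppose that $\rho\geq2$. By the Perron--Frobenius theorem and normality, there is a non-zero vector $\delta\geq0$ with $E'\delta=E'^{\mathsf T}\delta=\rho\delta$. Then $\nu\delta=\delta$. Extend $\delta$ by zero to $Q_0$. If $\delta\cdot t>\delta\cdot s$, then the first summand $[t',s']$ of $\Omega[t,s]$ satisfies
\[
\delta\cdot t'\geq2\,\delta\cdot t-\delta\cdot s>\delta\cdot t\geq\delta\cdot s'.
\]
By Lemma \ref{lem:syz}, any $S_v$ with $\delta_v>0$ then has infinite projective dimension. Hence $\rho<2$. A cycle or a double edge has spectral radius $2$, so the separated quiver of $Q'$ is a forest.

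In particular $Q'$ has no multiple arrows. For an arrow $\alpha\colon v\to w$ of $Q'$ write $\alpha\cdot\sigma\alpha=c_\alpha\omega_v$. Rescaling $\alpha$ by $x_\alpha$ and $\omega_v$ by $y_v$ multiplies $c_\alpha$ by $x_\alpha x_{\sigma\alpha}y_v^{-1}$. We claim that this homomorphism of tori is surjective. A character that is trivial on its image is an integer function $f$ on the arrows of $Q'$ with $f(\sigma\alpha)=-f(\alpha)$ and with sum zero over the arrows leaving each vertex. Its sum over the arrows entering each vertex is then zero as well. On a forest this forces $f=0$, by removing leaves. So we can arrange that all $c_\alpha=1$.

Now keep all $\omega_v$ fixed. The remaining pairs $(v,w)$ that support arrows fall into finite non-cyclic chains under $(v,w)\mapsto(w,\nu v)$. Choose a basis of arrows at the start of each chain, and take dual bases successively along it. This gives the relations of $A(Q)$.
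\end{proof}

\begin{theorem}\label{thm:class}
The assignment $Q\mapsto A(Q)$ gives the bijections of Theorem \ref{B}.
\end{theorem}

\begin{proof}
Recall that $\domdim A\geq g$ holds if and only if the first $g$ terms of the minimal projective resolution of $DA$ are injective.

Let $A$ be a higher Auslander algebra of global dimension $g$ with $\rad^3A=0$, and take $Q$ from Lemma \ref{lem:type}. Lemma \ref{lem:syz} gives (T1) and (T2), and Proposition \ref{prop:standard} gives $A\cong A(Q)$.

Conversely, let $Q$ satisfy (T1) and (T2). By Lemma \ref{lem:syz}, $\gldim A(Q)\leq g\leq\domdim A(Q)$. By (T2) for $i=0$, no $P(b)$ with $b\in\fb$ is injective. In particular $A(Q)$ is not semisimple, so both dimensions equal $g$. It also follows that Lemma \ref{lem:type} recovers $Q$ from $A(Q)$.

Finally, $A(Q)/J$ is the radical square zero algebra of $Q$. Its graph is $Q^s$, and shortest walks in it are admissible. So Theorem \ref{thm:test} says that $A(Q)$ is QF-1 exactly when (T3) holds.
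\end{proof}

\section{Graphs and wild algebras}\label{sec:constr}

Let $\Lambda$ be a representation-finite algebra whose Auslander--Reiten quiver $\Gamma_\Lambda$ has a \emph{degree function}, that is, an integer function on the vertices that increases by one along every arrow. Every non-zero non-invertible map between indecomposable modules then raises the degree. For a simple module $S$ with projective cover $P$ and injective envelope $I$, put
\[
r(S)=\deg I-\deg P.
\]
If $\Lambda$ is the path algebra of a Dynkin quiver with Coxeter number $h\geq3$, then $r(S)=h-2$ for all $S$. Indeed, in the derived category $I=\tau P[1]$, and $[2]$ agrees with $\tau^{-h}$ on objects.

\begin{proposition}\label{prop:hammock}
In the translation quiver $\Gamma_\Lambda$, put $x_i=\Omega^i\langle E^{\mathsf T}e_P,e_P\rangle$. Then $\tp x_i$ vanishes on the injective vertices for $0\le i<r(S)$, and $x_{r(S)}=[e_I,Ee_I]$.
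\end{proposition}

\begin{proof}
Regard an additive function on modules as a vector indexed by the indecomposable modules. By the definition of sink maps, $1-E+\nu$ sends $\dim\Hom_\Lambda(Z,-)$ to the vector of multiplicities of the indecomposable summands of $Z$. Put $f=\dim\Ext^1_\Lambda(S,-)$ and $k=\dim\Hom_\Lambda(S,-)$. The sequence $0\to\rad P\to P\to S\to0$ gives
\begin{equation}\label{eq:mesh}
(1-E+\nu)f=E^{\mathsf T}e_P-e_P+e_S,\qquad(1-E+\nu)k=e_S.
\end{equation}
Write $f_j$ and $k_j$ for the parts of degree $j$, and put $p=\deg P$, $d=\deg S$ and $q=\deg I$.

Suppose that $S$ is not projective. Then $f_j=0$ for $j<p-1$, since the summands of $\rad P$ have degree $p-1$. The Auslander--Reiten formula gives $f_{d-2}=e_{\tau S}$ and $f_j=0$ for $j>d-2$. From \eqref{eq:mesh} we get
\[
f_{p-1}=E^{\mathsf T}e_P,\qquad f_p=Ef_{p-1}-e_P,\qquad f_{j+1}=Ef_j-\nu f_{j-1}\quad(p\leq j\leq d-2).
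\]
As $f\geq0$, it follows that $x_0=[f_{p-1},e_P]$, that $x_{j-p+1}=[f_j,\nu f_{j-1}]$ for $p\leq j\leq d-2$, and that $x_{d-p}=\langle0,e_S\rangle=[e_S,0]$. The last equality also holds if $S$ is projective. The function $f$ vanishes on injective modules.

In the same way, the second equation in \eqref{eq:mesh} gives $x_{j-p}=[k_j,\nu k_{j-1}]$ for $j\geq d$. The only injective vertex in the support of $k$ is $I$, and every module in that support maps non-trivially to $I$. So $k_q=e_I$ and $k_{q+1}=0$, whence $\nu k_{q-1}=Ee_I$.
\end{proof}

Take a disjoint union of such quivers $\Gamma_\Lambda$, which we call \emph{blocks}. No arrow starts at a simple injective module and no arrow ends at a simple projective module. The following operations therefore produce translation quivers.
\begin{itemize}
\item \emph{Joining} a simple injective $S$ to a simple projective $S'$ of another block with \emph{delay} $m\geq0$: insert a chain $S=v_0,\dots,v_m=S'$ with $\nu v_i=v_{i+1}$ and with no new arrows. For $m=0$ the two vertices are identified.
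\item \emph{Padding} by $m\geq0$: attach such a chain of $m$ new vertices after a simple injective module or before a simple projective module.
\end{itemize}
Each simple module is used at most once. A \emph{thread} is a joined pair, a padded simple module or an unused simple module. Its \emph{length} is $r(S)+m+r(S')$, $r(S)+m$ or $r(S)$, respectively.

\begin{lemma}\label{lem:glue}
Let $Q$ be a connected translation quiver obtained in this way. Suppose that:
\begin{enumerate}
\item the quiver of $A(Q)$ is acyclic;
\item all threads have the same length $g\geq2$;
\item in each block, $\deg P\leq\deg I$ and $P\not\cong I$ for all indecomposable projective modules $P$ and injective modules $I$.
\end{enumerate}
Then $A(Q)$ is a QF-1 higher Auslander algebra of global dimension $g$.
\end{lemma}

\begin{proof}
The vertices $a\in\fa$ correspond to the threads. The operations do not change $Ee_v$ or $\nu e_v$ at a non-injective vertex $v$ of a block, so the computation in Proposition \ref{prop:hammock} remains valid in $Q$. Along an inserted chain we have $\Omega[e_{v_i},0]=[e_{v_{i+1}},0]$. Following a thread therefore gives (T2), and shows that $\Omega^gI(a)$ is a non-zero projective module. By (1) the global dimension is finite, so it equals $\pdim DA(Q)=g$. Hence (T1) holds.

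The components of $Q^s$ with more than one vertex are those of the blocks. If one of them contains $a^-$ and $b^+$, then $\deg a=\deg b+1$. So (3) gives (T3), and Theorem \ref{thm:class} applies.
\end{proof}

\begin{theorem}\label{thm:graphs}
Let $g\geq4$ and let $G$ be a finite connected simple graph with $N\geq1$ edges. There is a representation-finite QF-1 higher Auslander algebra of global dimension $g$, with at most $9gN$ simple modules, from which $G$ can be reconstructed. Consequently Theorem \ref{C}(1) holds.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the Auslander--Reiten quivers of $\bullet\to\bullet\leftarrow\bullet$ and $\bullet\leftarrow\bullet\to\bullet$. In both, the projective modules have degrees $0$ and $1$, the injective modules have degrees $2$ and $3$, and $r=2$. The block $X$ has two simple injective modules and one simple projective module. For $Y$ the numbers are interchanged.

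Take a copy $X_e$ for each edge $e$ of $G$. Number the edges at each vertex $p$ of $G$ from $1$ to $d(p)$, and take copies $Y_{p,1},\dots,Y_{p,d(p)}$. If $e$ is the $i$-th edge at $p$ and the $j$-th edge at $q$, join the two simple injectives of $X_e$ to a simple projective of $Y_{p,i}$ and one of $Y_{q,j}$, respectively. For $i<d(p)$, join the simple injective of $Y_{p,i}$ to the other simple projective of $Y_{p,i+1}$. Use delay $g-4$ throughout, and pad all remaining simple modules by $g-2$.

Lemma \ref{lem:glue} applies. The components of $Q^s$ have type $A_1$ or $A_3$, so $A(Q)$ is representation-finite. There are $3N$ blocks with six vertices each, and at most $9N$ threads, each adding at most $g-2$ vertices. This gives the bound $9gN$.

The algebra determines $Q$ and $\nu$. Consider the equivalence relation on arrows generated by having a common source, having a common target, and $\alpha\sim\sigma\alpha$. Its classes are the arrow sets of the blocks. The simple projectives and injectives of a block are its sources and sinks, so we can distinguish $X$ from $Y$. A simple injective $S$ is joined to a simple projective $S'$ exactly when $S'=\nu^{g-4}S$. The vertices of $G$ are now the maximal chains of joined copies of $Y$, and its edges are the copies of $X$.

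For large $k$ there are at least $(k/5)^{2k}$ ways to add $2k$ edges to a fixed path on $k$ labelled vertices. They give at least $(k/25)^k$ non-isomorphic connected graphs, and thus as many algebras with at most $27gk$ simple modules. So any $c<1/(27g)$ works.
\end{proof}

\begin{theorem}\label{thm:wild}
For every $g\geq14$ there is a translation quiver $Q$ such that $A(Q)$ is a wild QF-1 higher Auslander algebra of global dimension $g$ with an acyclic quiver.
\end{theorem}

\begin{proof}
Put $m=g-10\geq4$. Let $H$ be the path algebra of type $E_6$ with arrows
\[
v\to c\to w,\qquad v\to1,\qquad v\to2\leftarrow3.
\]
Let $H'$ be the path algebra of type $A_{m+3}$ with arrows
\[
u_1\to v\to c\to w,\qquad u_1\to u_2\leftarrow u_3\to u_4\leftarrow\cdots,
\]
where the zigzag ends at $u_m$. Let $\Lambda$ be given by the union of the two quivers, with the paths $u_1\to v\to1$ and $u_1\to v\to2$ equal to zero. We denote thin modules by their supports.

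\textbf{The modules.} Let $Z$ be a $\Lambda$-module, and restrict it to $v\to c\to w$. The subrepresentation generated by the image of $Z_{u_1}$ is a quotient of a sum of copies of $[v,c,w]$. It is therefore injective over this subquiver, and so it has a complement. Attach the spaces $Z_{u_i}$ to the first summand and $Z_1,Z_2,Z_3$ to the complement. By the relations, this decomposes $Z$. Hence every indecomposable $\Lambda$-module is either an $H$-module or an $H'$-module generated at the vertices $u_i$. In particular $\Lambda$ is representation-finite.

\textbf{The Auslander--Reiten quiver.} Modules of the second kind have no non-zero maps to $H$-modules, so sink maps over $H$ remain sink maps over $\Lambda$. A map from an $H$-module to a module $Z$ of the second kind has image supported on $\{v,c,w\}$. So the sink map of $Z$ over $H'$ also remains a sink map.

Over $H'$, the almost split sequences starting at $[w]$, $[c,w]$ and $[c]$ involve only modules supported on $\{v,c,w\}$. Thus $\Gamma_\Lambda$ arises by deleting these three vertices from $\Gamma_{H'}$ and gluing the rest to $\Gamma_H$ along
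\[
[v,c,w]\to[v,c]\to[v].
\]
Here $[v,c,w]=I_H(w)=P_{H'}(v)$. The degree functions of $H$ and $H'$ combine to one for $\Lambda$. Normalise it by $\deg P(w)=0$, so that $\deg[v,c,w]=10$. The Coxeter numbers are $12$ and $m+4$, and we obtain the following table for $\Lambda$.
\[
\begin{array}{c|ccccccc}
 & w & c & v & 1,2 & 3 & u_{\rm odd} & u_{\rm even}\\\hline
\deg P & 0 & 1 & 2 & 1 & 2 & 11 & 10\\
\deg I & m+10 & m+11 & m+12 & 11 & 12 & m+13 & m+12\\
r & g & g & g & 10 & 10 & m+2 & m+2
\end{array}
\]

\textbf{Padding.} Each of $1,2,3$ and $u_i$ is a source or a sink, so its simple module can be padded. Pad $S_1,S_2,S_3$ by $m$ and each $S_{u_i}$ by $8$. All threads now have length $g$. The projective modules have degree at most $11$ and the injective modules have degree at least $11$. In degree $11$ they are $P(u_{\rm odd})$ and $I(1),I(2)$, which are distinct. So Lemma \ref{lem:glue} applies.

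\textbf{Wildness.} The vertices of $\Gamma_H$ of degrees $10$ and $11$ meet every $\tau$-orbit once, so they span a diagram $E_6$. In it, $I_H(w)$ has the single neighbour $I_H(c)$, whose only other neighbour is $\tau_H[v]$. Thus $I_H(w)$ is the end of an arm of length two. The modules $P(u_1),\dots,P(u_m)$ also have degrees $10$ and $11$, and they prolong this arm. So $Q^s$ contains a star with arms of lengths $1$, $2$ and $m+2\geq6$. This star is wild. Hence the radical square zero algebra $A(Q)/J$ is wild, and so is $A(Q)$.
\end{proof}

\section{Examples}

\begin{example}
For a Nakayama algebra each vertex of the graph has at most one group, so an admissible walk is a single edge. Theorem \ref{A} then says that an algebra of dominant dimension at least two is QF-1 exactly when there is no non-zero path from $\fb$ to $\fa$. This is the known criterion of \cite{F}.
\end{example}

\begin{example}
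Reversals cannot be ignored. Let $C$ have arrows $b\to u$, $u\to a$, $u\to c$ and $d_i\to c$ for $1\leq i\leq k$, with $b\to u\to a$ equal to zero. A walk from $a^-$ passes through $u^+$ to $c^-$. It can continue to $b^+$ only along $b\to u\to c$, which is a reversal. So for $\operatorname{char}K\ne2$ there is an indecomposable module with $S_a$ in its socle and $S_b$ in its top exactly when $k\geq2$.
\end{example}

\begin{example}
Let $\Lambda$ be the path algebra of a Dynkin quiver that is not linearly oriented of type $A$. The degrees of the indecomposable projective modules differ by less than $h-2$. By Lemma \ref{lem:glue}, $A(\Gamma_\Lambda)$ is a QF-1 higher Auslander algebra of global dimension $h-2$. For $A_3$ we recover the two algebras with six simple modules in \cite[Theorem B]{CM}.
\end{example}

\begin{example}
The Nakayama algebra with Kupisch series $[2,3,3,3,3,2,2,1]$ from \cite{CM} is $A(Q)$, where $Q$ has arrows $2\to3\to\cdots\to7$ and
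\[
\nu1=2,\qquad \nu i=i+2\quad(2\leq i\leq5),\qquad \nu7=8.
\]
Here $\fa=\{1,3\}$ and $\fb=\{6,8\}$. The two sequences in (T2) are
\begin{gather*}
[e_1,0]\mapsto[e_2,0]\mapsto[e_3,e_4]\mapsto[e_5,0]\mapsto[e_6,e_7],\\
[e_2,e_3]\mapsto[e_4,0]\mapsto[e_5,e_6]\mapsto[e_7,0]\mapsto[e_8,0].
\end{gather*}
So $g=4$. The vertex $1^-$ is isolated in $Q^s$ and the component of $3^-$ is $\{2^+,3^-\}$, so (T3) holds.
\end{example}

\end{document}
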